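\documentclass[english,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{babel}
\usepackage{hyperref}

\newcommand{\dOmega}{{\partial\Omega}}
\newcommand{\veps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\MAr}{\mathrm{MA}_r}
\newcommand{\MAs}{\mathrm{MA}_s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

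\numberwithin{equation}{section}

\begin{document}

\title[Boundary values and uniqueness]
{Boundary values and uniqueness for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a function in Cegrell's class $\calE$ is determined by its
Monge-Amp\`ere measure, its interior singularities and its smallest maximal
majorant, although the Riesz decomposition asked for by Cegrell fails. For
bounded solutions in the ball, admissible boundary limits are enough for
uniqueness, but nontangential limits at every boundary point are not.
\end{abstract}

\maketitle


\section{Introduction}

\noindent
The aim of this paper is to decide what must be known at the boundary in order
to recover a plurisubharmonic function from its Monge-Amp\`ere measure. The
starting point is the proposal of Cegrell and Kemppe \cite{CK} to define
boundary values by sweeping measures out to the boundary. In Section
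\ref{sec_constr} we allow a much larger family of sweeping procedures, and prove
that the resulting boundary values of a function $u\in\calE(\Omega)$ carry
exactly the same information as its smallest maximal plurisubharmonic majorant
$\tilde u$.

In Section \ref{sec_dir} this gives a comparison principle on the whole class
$\calE(\Omega)$, on every bounded hyperconvex domain, in which the only boundary
condition is the necessary one, $\tilde v\le\tilde u$. In particular, if $\mu$
vanishes on pluripolar sets, then the problem $(dd^cu)^n=\mu$, $\tilde u=H$ has
exactly one solution as soon as it has a subsolution with the same majorant.
Earlier theorems of this kind assume that $u\ge H+\psi$ for some $\psi$ with
$\tilde\psi=0$. Cegrell \cite{Ceg08} asked whether such a $\psi$ always exists,
and we show that the answer is no.

The last two sections concern pointwise limits. In Section \ref{sec_adm} we
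prove that bounded solutions on a strictly pseudoconvex domain are determined by
their limits in admissible approach regions, when these exist. Such regions have
contact of order two with the boundary, and in Section \ref{sec_more} we show
that no smaller order will do. There we construct a nonzero bounded solution of
$(dd^cH)^n=0$ in the ball which tends to zero at \textit{every} boundary point,
in every approach region with contact of order less than two.


\bigskip\bigskip
\section{Preliminaries}\label{sec_prel}

\noindent
Throughout, $\Omega$ is a bounded hyperconvex domain in $\mathbb C^n$, $n\ge2$,
and $B$ is the unit ball. Plurisubharmonic functions are not identically
$-\infty$, and $PSH^-(\Omega)$ is the cone of nonpositive ones. We often use
that an inequality between two plurisubharmonic functions holds everywhere if it
holds almost everywhere. The following classes are due to Cegrell, see
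\cite{Ceg04}.
\begin{itemize}
\item
        $\calE_0(\Omega)$ consists of the bounded plurisubharmonic functions
        that tend to zero at $\dOmega$ and have finite Monge-Amp\`ere mass.
        \smallskip
\item
        $\calF(\Omega)$ consists of the limits of decreasing sequences in
        $\calE_0(\Omega)$ with uniformly bounded Monge-Amp\`ere masses.
        \smallskip
\item
        $\calE(\Omega)$ consists of the functions in $PSH^-(\Omega)$ that
        locally agree with functions in $\calF(\Omega)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.1]{Ceg04}}]\label{th_appr}
        Every function in $PSH^-(\Omega)$ is the limit of a decreasing sequence
        in $\calE_0(\Omega)\cap C(\bar\Omega)$.
\end{theorem}

For a domain $G$, let $\calD(G)$ be the domain of definition of the
Monge-Amp\`ere operator, as in B{\l}ocki \cite{Blo}. Membership in $\calD$ is a
local property, and $\calE(\Omega)=\calD(\Omega)\cap PSH^-(\Omega)$. The class
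$\calD(G)$ is a convex cone which contains the locally bounded plurisubharmonic
functions and all plurisubharmonic majorants of its members. On this class the
operator $(dd^c\,\cdot)^n$ is superadditive, and continuous along decreasing
sequences. We split it into a regular and a singular part,
$$
\MAr(u)=\chi_{\{u>-\infty\}}(dd^cu)^n,\qquad
\MAs(u)=\chi_{\{u=-\infty\}}(dd^cu)^n.
$$

\begin{lemma}\label{l_parts}
        Let $u,v\in\calD(G)$.
        \begin{enumerate}[(i)]
        \item
                The measure $\MAr(u)$ vanishes on pluripolar sets.
        \item
                $\MAr(\max\,\{u,v\})\ge
                \chi_{\{u\ge v\}}\MAr(u)+\chi_{\{u<v\}}\MAr(v)$.
        \item
                If $u\le v+O(1)$ locally, then $\MAs(v)\le\MAs(u)$.
        \end{enumerate}
\end{lemma}

By Theorem 4.1 in \cite{KH}, the measures $(dd^cu)^n$ and
$(dd^c\max\,\{u,-k\})^n$ agree on $\{u>-k\}$. This reduces (i) and (ii) to the
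classical case of bounded functions, see \cite{BT82} and \cite{GZ}. Part (iii)
is Lemma 4.1 in \cite{ACCP}, applied on small balls.

Fix strictly pseudoconvex domains
$\Omega_j\subset\subset\Omega_{j+1}\subset\subset\Omega$ that exhaust $\Omega$.
For $u\in PSH^-(\Omega)$ put
$$
u^j=\left(\sup\,\{\varphi\in PSH(\Omega):\varphi\le u
\text{ on }\Omega\setminus\Omega_j\}\right)^*,\qquad
\tilde u=\Big(\lim_{j\to\infty}u^j\Big)^*,
$$
where the star denotes upper semicontinuous regularization. Then
$u\le u^j\le0$, $u^j=u$ outside $\bar\Omega_j$, and $u^j\nearrow\tilde u$
outside a pluripolar set. If $u\in\calE(\Omega)$, then $\tilde u$ is the
smallest maximal plurisubharmonic majorant of $u$, and it belongs to
$$
\calM(\Omega)=\{H\in\calE(\Omega):(dd^cH)^n=0\},
$$
see \cite{Ceg08}. The class
$\calN(\Omega)=\{u\in\calE(\Omega):\tilde u=0\}$ contains $\calF(\Omega)$. For
$H\in\calE(\Omega)$, we write $u\in\calN(\Omega,H)$ if $u$ is plurisubharmonic
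and $H+\psi\le u\le H$ for some $\psi\in\calN(\Omega)$. Lemma 5.14 in
\cite{Ceg04} and Theorem 4.14 in \cite{ACCP} give the following.

\begin{theorem}\label{th_finite}
        Let $\mu$ be a finite positive measure on $\Omega$ that vanishes on
        pluripolar sets, and let $H\in\calM(\Omega)$. Then $\mu=(dd^cu)^n$ for
        some $u\in\calN(\Omega,H)$.
\end{theorem}

Both of our counterexamples are built around the torus
$$
\Lambda=\{z:|z_1|=\dots=|z_n|=n^{-1/2}\}\subset\partial B.
$$
Given a compact set $T\subset\bar B$ with $T\cap\partial B=\Lambda$, define on
$\bar B$
\begin{equation}\label{h_def}
        h_{T,\zeta}(z)=\max\,\left\{-1,\,
        -\frac{2\re\,(1-\langle z,\zeta\rangle)}{\dist(\zeta,T)^2}\right\},
        \qquad
        h_T=\sup_{\zeta\in\partial B\setminus\Lambda}h_{T,\zeta}.
\end{equation}
The function $h_T$ is convex, hence continuous and plurisubharmonic on $B$. It
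takes values in $[-1,0]$ and tends to $0$ at each point of
$\partial B\setminus\Lambda$. Since
$|z-\zeta|^2\le2\re\,(1-\langle z,\zeta\rangle)$ on $\bar B$, we have $h_T=-1$
on $T$.


\bigskip\bigskip
\section{Construction of the boundary values $\beta_\sigma(u)$}
\label{sec_constr}

\noindent
Let $\calP(\Omega)$ be the set of probability measures with compact support in
$\Omega$ for which all functions in $PSH^-(\Omega)$ are integrable. It contains
the normalized Lebesgue measure of each relatively compact ball. Its members
vanish on pluripolar sets, since on each such set some function in
$PSH^-(\Omega)$ equals $-\infty$. We write $\nu\prec\mu$ if
$$
\int_\Omega\varphi\,d\nu\le\int_\Omega\varphi\,d\mu,
\quad\forall\,\varphi\in PSH^-(\Omega).
$$

\begin{definition}
        A \textit{sweep} starting at $\mu_0$ is a sequence
        $\sigma=\{\mu_j\}_{j\ge0}$ in $\calP(\Omega)$ such that
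        $\mu_j\prec\mu_{j+1}$ for all $j$, and each compact subset of $\Omega$
        meets $\supp\mu_j$ for only finitely many $j$. The \textit{boundary
        value} of $u\in PSH^-(\Omega)$ along $\sigma$ is
        $$\beta_\sigma(u)=\lim_{j\to\infty}\int_\Omega u\,d\mu_j.$$
\end{definition}

The integrals increase with $j$, so the limit exists and is finite. The
functional $\beta_\sigma$ is additive, positively homogeneous and increasing.

The model for this definition is the construction in \cite{CK}, which extends
that of Demailly \cite{Dem}. If $w\in\calE_0(\Omega)$ and $(dd^cw)^n$ is a
probability measure with compact support, then $\sigma=\{(dd^cw^j)^n\}$ is a
sweep, by inequality (3.1) in \cite{CK} and the Chern-Levine-Nirenberg
inequality. For bounded $g$ we then have
$\beta_\sigma(g)=\int_\dOmega g^w\,d\mu_w$, in the notation of that paper. The
ordering of measures by plurisubharmonic functions is studied in \cite{Ben}. A
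general sweep can be regarded as a substitute for the distributions of the
controlled diffusions used by Gaveau \cite{Gav} for continuous data.

\begin{proposition}\label{p_same}
        If $u\in PSH^-(\Omega)$, then $\beta_\sigma(u)=\beta_\sigma(\tilde u)$
        for every sweep $\sigma$.
\end{proposition}

\begin{proof}
        Fix $j$ and $k$. For large $l$ we have $u^k=u$ on $\supp\mu_l$, so
        $$
        \int_\Omega u^k\,d\mu_j\le\int_\Omega u^k\,d\mu_l
        =\int_\Omega u\,d\mu_l\le\beta_\sigma(u).
        $$
        Let $k\to\infty$. Since $\mu_j$ vanishes on pluripolar sets, monotone
        convergence gives $\int_\Omega\tilde u\,d\mu_j\le\beta_\sigma(u)$.
        Hence $\beta_\sigma(\tilde u)\le\beta_\sigma(u)$. The opposite
        inequality holds because $u\le\tilde u$.
\end{proof}

The next theorem says that there are enough sweeps. It is a maximum principle
for the difference of a subsolution and a supersolution.

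\begin{theorem}\label{th_sweep}
        Suppose that $u,w\in\calE(\Omega)$, $u\le w$ and
        $(dd^cu)^n\le(dd^cw)^n$. Then for each $\nu\in\calP(\Omega)$ and
        $\veps>0$ there is a sweep $\sigma$ starting at $\nu$ such that
        $$\int_\Omega(w-u)\,d\nu\le\beta_\sigma(w)-\beta_\sigma(u)+\veps.$$
\end{theorem}

The proof uses two lemmas. The first is a local comparison principle, proved in
the usual way. The second is a form of Edwards' duality theorem \cite{Edw}.

\begin{lemma}\label{l_local}
        Let $u$ and $w$ be as in Theorem \ref{th_sweep}, let $G\subset\Omega$
        be a domain, and let $\varphi\in PSH(G)$, $\varphi\ge u$. If
        $\varphi+w\le u$ outside a compact set $K\subset G$, then
        $\varphi+w\le u$ on $G$.
\end{lemma}

\begin{proof}
        The assumptions and Lemma \ref{l_parts} give $\MAr(u)\le\MAr(w)$ and
        $\MAs(u)=\MAs(w)$. Take $\delta>0$ and $C>\sup_\Omega|z|^2$, and put
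        $$f=\varphi+w+\delta(|z|^2-C),\qquad m=\max\,\{u,f\}.$$
        These functions belong to $\calD(G)$, and $m=u$ outside $K$. Applying
        Stokes' theorem to the standard regularizations of $m$ and $u$ and
        passing to the limit, we get
        $$\int_K(dd^cm)^n=\int_K(dd^cu)^n<+\infty.$$
        Locally $u\le m\le w+O(1)$, so $\MAs(m)=\MAs(u)$ by Lemma
        \ref{l_parts}(iii). Thus $\MAr(m)$ and $\MAr(u)$ have the same mass on
        $K$. On the other hand
        $\MAr(f)\ge\MAr(u)+\delta^n(dd^c|z|^2)^n$, so Lemma \ref{l_parts}(ii)
        gives
        $$\MAr(m)\ge\MAr(u)+\delta^n\chi_{\{u<f\}}(dd^c|z|^2)^n.$$
        Therefore the set $\{u<f\}\subset K$ has Lebesgue measure zero, and
        $f\le u$ on $G$. Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{l_dual}
        Let $\nu\in\calP(\Omega)$ have support in $\Omega_j$, and put
        $A=\bar\Omega_{j+1}\setminus\Omega_j$. For a lower semicontinuous
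        function $f:A\to(-\infty,+\infty]$ define
        $$
        I(f)=\sup\,\left\{\int_\Omega\varphi\,d\nu:
        \varphi\in PSH(\Omega)\cap C(\Omega),\ \varphi\le f\text{ on }A\right\}.
        $$
        Then there is a measure $\mu\in\calP(\Omega)$, supported by $A$, such
        that $\nu\prec\mu$ and $\int_Af\,d\mu\le I(f)$.
\end{lemma}

\begin{proof}
        On $C(A)$ the functional $I$ is superadditive and positively
        homogeneous, and $\min_Ag\le I(g)\le\max_Ag$ by the maximum principle.
        Choose $f_i\in C(A)$ with $f_i\nearrow f$. The Hahn-Banach theorem
        gives linear functionals $L_i\ge I$ on $C(A)$ with $L_i(f_i)=I(f_i)$.
        Since $L_i(g)\ge\min_Ag$ for all $g$, each $L_i$ is a probability
        measure on $A$. Let $\mu$ be a weak* cluster point of these measures.
        For $k\le i$ we have $L_i(f_k)\le I(f_i)\le I(f)$. Hence
        $\int_Af_k\,d\mu\le I(f)$ for all $k$, and $\int_Af\,d\mu\le I(f)$.

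        If $\varphi\in PSH(\Omega)\cap C(\Omega)$, then
        $\int_A\varphi\,d\mu\ge I(\varphi|_A)\ge\int_\Omega\varphi\,d\nu$. By
        Theorem \ref{th_appr} this implies that $\nu\prec\mu$, and in
        particular that $\mu\in\calP(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sweep}]
        Take any $j$ with $\supp\nu\subset\Omega_j$, and let $A$ and $I$ be as
        in Lemma \ref{l_dual}. We claim that there is a measure
        $\mu\in\calP(\Omega)$, supported by $A$, with $\nu\prec\mu$ and
        \begin{equation}\label{one_step}
                \int_\Omega(u-w)\,d\mu\le\int_\Omega(u-w)\,d\nu+\frac\veps2.
        \end{equation}
        Choose $u_k\in\calE_0(\Omega)\cap C(\bar\Omega)$ decreasing to $u$.
        The functions $u_k-w$ are lower semicontinuous. On $\Omega_{j+1}$
        define
        $$
        \varphi_k=\left(\sup\,\{\varphi\in PSH(\Omega)\cap C(\Omega):
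        \varphi\le u_k-w\text{ on }A\}\right)^*.
        $$
        The family in this formula contains $u_k$. On the open set
        $A'=\Omega_{j+1}\setminus\bar\Omega_j$ its members are bounded by the
        integrable function $-w$. By the submean value inequality they are
        locally uniformly bounded above on $A'$, and by the maximum principle
        the same holds on $\Omega_{j+1}$. So $\varphi_k$ is plurisubharmonic.
        Moreover $\varphi_k+w\le u_k$ almost everywhere on $A'$, and hence
        everywhere on $A'$.

        The sequence $\{\varphi_k\}$ decreases to a function
        $\varphi_\infty\in PSH(\Omega_{j+1})$ with $\varphi_\infty\ge u$, and
        $\varphi_\infty+w\le u$ on $A'$. By Lemma \ref{l_local} the last
        inequality holds on $\Omega_{j+1}$. Consequently
        $$
        \lim_{k\to\infty}I(u_k-w)\le\lim_{k\to\infty}\int\varphi_k\,d\nu
        =\int\varphi_\infty\,d\nu\le\int_\Omega(u-w)\,d\nu.
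        $$
        Since $u-w\le u_k-w$, the claim follows from Lemma \ref{l_dual},
        applied to $f=u_k-w$ for a large $k$.

        Now put $\mu_0=\nu$ and $\mu_1=\mu$. Repeat the construction with
        $\mu_1$ in place of $\nu$, a larger $j$ and the error $\veps/4$, and so
        on. This gives a sweep such that
        $\int_\Omega(u-w)\,d\mu_i\le\int_\Omega(u-w)\,d\nu+\veps$ for all $i$,
        which proves the theorem.
\end{proof}

\begin{corollary}\label{cor_repr}
        If $u\in\calE(\Omega)$ and $\nu\in\calP(\Omega)$, then
        $$
        \int_\Omega\tilde u\,d\nu=
        \inf\,\{\beta_\sigma(u):\sigma\text{ is a sweep starting at }\nu\}.
        $$
        Hence, for $u,v\in\calE(\Omega)$, we have $\tilde v\le\tilde u$ if and
        only if $\beta_\sigma(v)\le\beta_\sigma(u)$ for all sweeps $\sigma$.
\end{corollary}

\begin{proof}
        For every sweep starting at $\nu$ we have
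        $\int_\Omega\tilde u\,d\nu\le\beta_\sigma(\tilde u)=\beta_\sigma(u)$.
        Theorem \ref{th_sweep}, applied to the functions $\tilde u$ and $0$,
        shows that equality can be reached up to any $\veps>0$. The last
        statement follows from Proposition \ref{p_same} in one direction, and
        from the formula with Lebesgue measures on small balls in the other.
\end{proof}

\begin{remark}\label{rem_N}
        Thus $u\in\calE(\Omega)$ belongs to $\calN(\Omega)$ precisely when all
        its boundary values vanish. If $H\in\calM(\Omega)$ and
        $u\in\calN(\Omega,H)$, it follows that
        $\beta_\sigma(u)=\beta_\sigma(H)$ for all $\sigma$, and so
        $\tilde u=H$. This should be compared with Theorem 5.4 in \cite{CK},
        where an equality of boundary values is proved for the sweeps
        $\{(dd^cw^j)^n\}$. Since $\beta_\sigma$ is additive, we also get a
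        cancellation law: if $u,v,w\in\calE(\Omega)$ and $u+w$ and $v+w$ have
        the same smallest maximal majorant, then so do $u$ and $v$.
\end{remark}


\bigskip\bigskip
\section{The Dirichlet problem}\label{sec_dir}

\noindent
We can now compare two arbitrary functions in $\calE(\Omega)$.

\begin{theorem}\label{th_comp}
        Let $u,v\in\calE(\Omega)$. Then $v\le u$ on $\Omega$ if and only if
        the following three conditions hold.
        \begin{enumerate}[(a)]
        \item $\tilde v\le\tilde u$.
        \item $\MAr(u)\le\MAr(v)$ on the set $\{u<v\}$.
        \item $\MAs(\max\,\{u,v\})=\MAs(u)$.
        \end{enumerate}
\end{theorem}

By Lemma \ref{l_parts}(iii), condition (c) is automatic if $(dd^cu)^n$ vanishes
on pluripolar sets, and also if $v\le u+O(1)$ locally.

The new feature is the boundary condition (a). In the comparison principle of
Bedford and Taylor \cite{BT82} one assumes that $\liminf\,(u-v)\ge0$ at
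$\dOmega$. The closest earlier results are those of Cegrell \cite{Ceg08}, of
{\AA}hag, Cegrell, Czy\.z and Pham \cite{ACCP}, and of {\AA}hag, Czy\.z, Lu and
Rashkovskii \cite{ACLR}, which concern the classes $\calN(\Omega,H)$. Their
boundary assumptions imply that $v+\psi\le u$ for some $\psi\in\calN(\Omega)$.
This implies (a), by Corollary \ref{cor_repr}, and Theorem \ref{th_riesz} below
shows that it is strictly stronger. For recent work on the singular part we
refer to \cite{DP}, and for a variational approach to prescribed boundary values
to \cite{BLSZ}.

\begin{proof}[Proof of Theorem \ref{th_comp}]
        The conditions are clearly necessary. Assume that they hold and put
        $w=\max\,\{u,v\}$. By (b), (c) and Lemma \ref{l_parts}(ii) we have
        $(dd^cu)^n\le(dd^cw)^n$. By (a) we have $u\le w\le\tilde u$, so
        Proposition \ref{p_same} gives $\beta_\sigma(w)=\beta_\sigma(u)$ for
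        every sweep. Theorem \ref{th_sweep} now shows that
        $\int_\Omega(w-u)\,d\nu=0$ for all $\nu\in\calP(\Omega)$. Hence $w=u$.
\end{proof}

\begin{corollary}\label{cor_unique}
        Suppose that $u,v\in\calE(\Omega)$, $(dd^cu)^n=(dd^cv)^n$ and
        $\tilde u=\tilde v$. If this measure vanishes on pluripolar sets, or if
        $u\le v+O(1)$ locally, then $u=v$.
\end{corollary}

\begin{proof}
        In both cases Lemma \ref{l_parts}(iii) gives
        $\MAs(\max\,\{u,v\})=\MAs(v)=\MAs(u)$. So Theorem \ref{th_comp} applies
        to $u$ and $v$ in either order.
\end{proof}

\begin{theorem}\label{th_dir}
        Let $H\in\calM(\Omega)$, and let $\mu$ be a positive measure on
        $\Omega$ that vanishes on pluripolar sets. The problem
        $$u\in\calE(\Omega),\qquad(dd^cu)^n=\mu,\qquad\tilde u=H$$
        has a solution if and only if there is a function $w\in\calE(\Omega)$
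        with $(dd^cw)^n\ge\mu$ and $\tilde w=H$. The solution is then unique,
        and $w\le u\le H$.
\end{theorem}

\begin{proof}
        Suppose that $w$ exists. Then $\mu$ is locally finite, so by Theorem
        \ref{th_finite} there are $u_j\in\calN(\Omega,H)$ with
        $(dd^cu_j)^n=\chi_{\Omega_j}\mu$. By Remark \ref{rem_N} we have
        $\tilde u_j=H$, and Theorem \ref{th_comp} gives
        $w\le u_{j+1}\le u_j\le H$. The limit $u$ belongs to $\calE(\Omega)$
        and satisfies $(dd^cu)^n=\mu$. Since $w\le u\le H$, we have
        $\tilde u=H$. Uniqueness follows from Corollary \ref{cor_unique}, and
        the converse implication is trivial.
\end{proof}

In one variable, $u-\tilde u$ is the Green potential in the Riesz decomposition
of $u$. The counterpart in several variables is the statement that
$u\in\calN(\Omega,\tilde u)$. In \cite{Ceg08} and \cite{CK} this is taken as the
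definition of $u$ having boundary values $\tilde u$. Cegrell \cite{Ceg08} proved
it when $u$ has finite Monge-Amp\`ere mass, and left open whether it holds for
all $u\in\calE(\Omega)$. It does not, even for bounded functions.

\begin{theorem}\label{th_riesz}
        There is a bounded convex function $u\le0$ on $B$ such that no
        $\psi\in\calN(B)$ satisfies $\tilde u+\psi\le u$.
\end{theorem}

\begin{proof}
        Let $h=h_\Lambda$ be given by (\ref{h_def}), and put $u=(1+h)^2-1$.
        Then $u$ is convex and $-1\le u\le0$. Fix
        $\zeta\in\partial B\setminus\Lambda$ and $\veps>0$. At points of
        $\partial B\setminus\Lambda$ the function $u$ tends to $0$, and at
        points of $\Lambda$ the function $h_{\Lambda,\zeta}$ tends to $-1$.
        Hence $h_{\Lambda,\zeta}-\veps\le u$ outside a compact subset of $B$,
        and so $h_{\Lambda,\zeta}-\veps\le u^k$ for large $k$. It follows that
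        $h\le\tilde u$.

        Suppose that $\psi\in PSH^-(B)$ and $\tilde u+\psi\le u$. Then
        $\psi\le u-h=h(1+h)$, so $\psi\le-1/4$ on $\{h=-1/2\}$. Let $D\subset B$
        be the open polydisc with distinguished boundary $\Lambda$. The maximum
        principle, applied to each $h_{\Lambda,\zeta}$, gives $h=-1$ on $D$. If
        $z\in D$, then the hyperplane $\{w:w_1=z_1\}$ does not meet $\Lambda$.
        Therefore the set
        $$\{w\in B:w_1=z_1,\ h(w)<-1/2\}$$
        is relatively compact in $B$. It contains $z$, and $h=-1/2$ on its
        boundary in the hyperplane. Thus $\psi\le-1/4$ on $D$.

        For fixed $k$ and $r<1$ close to $1$, we have $\psi^k=\psi\le-1/4$ on
        $r\Lambda$, and hence $\psi^k\le-1/4$ on $rD$. So $\tilde\psi\le-1/4$
        on $D$, and $\psi\notin\calN(B)$.
\end{proof}

By Remark \ref{rem_N}, this function belongs to no class $\calN(B,H)$ with $H$
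maximal. It is nevertheless determined by $(dd^cu)^n$ and $\tilde u$.


\bigskip\bigskip
\section{Pointwise boundary values}\label{sec_adm}

\noindent
In this section $\Omega$ is strictly pseudoconvex with $C^2$ boundary. Let
$n_\zeta$ be the unit normal at $\zeta\in\dOmega$. The admissible approach
regions of Kor\'anyi and Stein (see \cite{Stein}) can be written
$$
\calA_\alpha(\zeta)=\{z\in\Omega:
|\langle z-\zeta,n_\zeta\rangle|+|z-\zeta|^2<\alpha\dist(z,\dOmega)\}.
$$
A set $E\subset\dOmega$ is called \textit{b-pluripolar} if some function in
$PSH^-(\Omega)$ tends to $-\infty$ at each point of $E$. Pluripolar subsets of
$\dOmega$ have this property.

\begin{theorem}\label{th_adm}
        There is a constant $\alpha=\alpha(\Omega)$ with the following
        property. Suppose that $u,v\in PSH(\Omega)\cap L^\infty(\Omega)$, that
        $(dd^cu)^n\le(dd^cv)^n$, and that
        $$\liminf_{\calA_\alpha(\zeta)\ni z\to\zeta}(u(z)-v(z))\ge0$$
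        for all $\zeta\in\dOmega$ outside a b-pluripolar set $E$. Then
        $v\le u$ on $\Omega$.
\end{theorem}

With unrestricted approach to $\zeta$ and $E=\emptyset$ this is due to Bedford
and Taylor \cite{BT82}. For b-pluripolar exceptional sets, still with
unrestricted approach, see Rashkovskii \cite{Ras} and Nilsson \cite{Nil}. The
theorem follows from the next lemma, which says that every sweep approaches the
boundary admissibly.

Let $\{\mu_j\}$ be a sweep and let $\mu$ be a weak* cluster point of it on
$\bar\Omega$. Then $\mu$ is a probability measure on $\dOmega$, and by
monotonicity
\begin{equation}\label{jensen}
        \int_\Omega p\,d\mu_j\le\int_\dOmega p\,d\mu,
        \quad\forall\,p\in PSH(\Omega)\cap C(\bar\Omega).
\end{equation}

\begin{lemma}\label{l_shadow}
        There is a constant $\alpha=\alpha(\Omega)$ and a compact set
        $K_0\subset\Omega$ such that, for every sweep and every Borel set
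        $U\subset\Omega\setminus K_0$,
        $$
        \mu_j(U)\le4\,\mu\big(\{\zeta\in\dOmega:
        \calA_\alpha(\zeta)\cap U\ne\emptyset\}\big),\quad\forall\,j.
        $$
\end{lemma}

\begin{proof}
        Let $\rho$ be a strictly plurisubharmonic $C^2$ defining function, and
        let
        $$
        L_z(w)=2\sum_k\rho_{z_k}(z)(w_k-z_k)
        +\sum_{k,l}\rho_{z_kz_l}(z)(w_k-z_k)(w_l-z_l)
        $$
        be its Levi polynomial at $z\in\Omega$. There are $c,r>0$ such that
        $\rho(w)\ge\rho(z)+\re L_z(w)+c|w-z|^2$ for $|w-z|\le r$. The
        polynomial $\Phi_z=2|\rho(z)|-L_z$ therefore satisfies
        $$
        \re\Phi_z(w)\ge|\rho(z)|+c|w-z|^2,
        \qquad w\in\bar\Omega,\ |w-z|\le r.
        $$
        Let $K_0=\{z\in\Omega:3|\rho(z)|\ge cr^2\}$. For
        $z\in\Omega\setminus K_0$ the function
        $$p_z=\log^+\frac{4|\rho(z)|}{|\Phi_z|}$$
        vanishes near $\{|w-z|=r\}$, and extends by zero to a function in
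        $PSH(\Omega)\cap C(\bar\Omega)$. We have $0\le p_z\le\log4$ and
        $p_z(z)=\log2$. If $\zeta\in\dOmega$ and $p_z(\zeta)>0$, then
        $c|\zeta-z|^2<3|\rho(z)|$ and $|L_z(\zeta)|<6|\rho(z)|$. Since $\rho$
        is $C^2$, this implies that $z\in\calA_\alpha(\zeta)$, with $\alpha$
        depending only on $\rho$.

        Let $O$ be the set of $\zeta$ with
        $\calA_\alpha(\zeta)\cap U\ne\emptyset$, which is open, and let
        $K\subset U$ be compact. A maximum $p$ of finitely many functions
        $p_z$, $z\in K$, satisfies $p\ge\frac12\log2$ on $K$, and
        $p\le\chi_O\log4$ on $\dOmega$. By (\ref{jensen}) we get
        $\mu_j(K)\le4\mu(O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_adm}]
        We may assume that $u,v\le0$. Put $w=\max\,\{u,v\}$, so that
        $(dd^cu)^n\le(dd^cw)^n$. By Theorem \ref{th_sweep} it is enough to show
        that $\beta_\sigma(w)=\beta_\sigma(u)$ for every sweep
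        $\sigma=\{\mu_j\}$. Let $\mu$ be as above.

        Choose $\varphi\in PSH^-(\Omega)$ tending to $-\infty$ on $E$. For each
        $M>0$ there is a relatively open set $W\subset\bar\Omega$ containing
        $E$ such that $\varphi<-M$ on $W\cap\Omega$. Then
        $\mu(W)\le\sup_j\mu_j(W)\le M^{-1}\int_\Omega|\varphi|\,d\mu_0$. Hence
        $E$ is a null set for $\mu$.

        Given $\veps>0$, let $U=\{w-u>\veps\}$, and let $O_k$ be the set of
        $\zeta\in\dOmega$ for which $\calA_\alpha(\zeta)$ meets
        $U\setminus\Omega_k$. The sets $O_k$ decrease, and by assumption their
        intersection lies in $E$. So $\mu(O_k)\to0$. For large $k$, Lemma
        \ref{l_shadow} gives
        $$
        \limsup_{j\to\infty}\mu_j(U)
        =\limsup_{j\to\infty}\mu_j(U\setminus\Omega_k)\le4\mu(O_k).
        $$
        Thus $\mu_j(U)\to0$. As $w-u$ is bounded, we conclude that
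        $0\le\beta_\sigma(w)-\beta_\sigma(u)\le\veps$.
\end{proof}


\bigskip\bigskip
\section{More solutions with the same boundary limits}\label{sec_more}

\noindent
For $\zeta\in\partial B$, $\gamma\ge1$ and $C>1$, consider the approach region
$$\Gamma_{\gamma,C}(\zeta)=\{z\in B:|z-\zeta|^\gamma<C(1-|z|)\}.$$
The case $\gamma=1$ gives the nontangential regions. Since
$\calA_\alpha(\zeta)\subset\Gamma_{2,\alpha}(\zeta)$, Theorem \ref{th_adm} shows
that bounded solutions are determined by their limits in the regions with
$\gamma=2$. This fails for every smaller exponent.

\begin{theorem}\label{th_counter}
        For each $n\ge2$ there is a function $H\in PSH(B)$, $-1\le H\le0$,
        $H\not\equiv0$, such that $(dd^cH)^n=0$ and
        $$\lim_{\Gamma_{\gamma,C}(\zeta)\ni z\to\zeta}H(z)=0$$
        for every $\zeta\in\partial B$, every $\gamma\in[1,2)$ and every $C>1$.
        At points of $\partial B\setminus\Lambda$ the unrestricted limit of $H$
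        is zero.
\end{theorem}

It is well known that boundary limits almost everywhere do not give uniqueness.
An example is $\max\,\{\log|f|,-1\}$, where $f$ is a nonconstant inner function
\cite{Alek}. The point of Theorem \ref{th_counter} is that there is no
exceptional set at all.

We will construct a plurisubharmonic function $g$ with these boundary limits
which equals $-1$ on a sequence of thin sets $T_j$. The sets approach $\Lambda$
tangentially, and each $T_j$ is almost contained in the hull of $T_{j+1}$, which
forces $\tilde g\not\equiv0$. They are obtained by repeatedly splitting an
algebraic hypersurface into many nearby sheets. This device goes back to Wermer
\cite{Wer}, and Dujardin \cite{Duj} used it to construct maximal
plurisubharmonic functions. Here each splitting also turns the hypersurface
closer to the complex tangential directions.

We begin with the notation. On $\bar B$ put
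$$
\pi(z)=n^{n/2}z_1\cdots z_n,\qquad y=-\log|\pi|,\qquad t=\log|z_1/z_2|,
$$
where $t$ is defined, and pluriharmonic, on $\{\pi\ne0\}$. Let
$$Z=\{z:|z_k|=n^{-1/2}\text{ for }3\le k\le n\},$$
so that $Z=\mathbb C^2$ if $n=2$. Since
$|z_1|^2+|z_2|^2=2|z_1z_2|\cosh t$, the inequality between the arithmetic and
geometric means gives $|\pi|\cosh t\le|z|^n$. Hence
\begin{equation}\label{y_ineq}
        y\ge\log\cosh t+1-|z|\quad\text{on }\bar B,
\end{equation}
and $y$ vanishes exactly on $\Lambda$. On $Z$ we have
$|\pi|\cosh t=\frac n2(|z_1|^2+|z_2|^2)$. So a point of $Z$ with $\pi\ne0$ lies
on $\partial B$ if and only if $y=\log\cosh t$, and in $B$ if and only if
$y>\log\cosh t$. We will use that
$$\tfrac13\min\,\{t^2,|t|\}\le\log\cosh t\le\tfrac12t^2.$$

For $j\ge-1$ let $q_j=2^{j+4}$ and $\veps_j=q_j^{-14}$. For $j\ge1$ define
$$
b_1=\frac14,\quad b_{j+1}=\frac{b_j}{q_j^4},\quad c_j=\frac{b_j}{q_j^5},\quad
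a_j=\frac{b_j}{q_j^6},\quad\lambda_j=\frac1{q_jb_j^2},\quad
\eta_j=\frac{\lambda_jb_ja_j}2=\frac1{2q_j^7}.
$$
Then $\lambda_j$ increases to $+\infty$, and since $q_j\ge32$ for $j\ge1$,
\begin{gather}
        \veps_{j-2}+\veps_{j-1}+\veps_j\le\eta_j,\label{par1}\\
        2c_{j+1}<c_j,\qquad4a_j<c_j,\qquad2c_j<b_{j+1},\qquad
        b_{j+2}\le a_j/2.\label{par2}
\end{gather}
The numbers $\lambda_j/\veps_j>\lambda_jb_j/\veps_j$ are positive integers, so
$$
\xi_j=e^{-\lambda_jb_ja_j/\veps_j}\,\pi^{\lambda_j/\veps_j}
(z_1/z_2)^{\lambda_jb_j/\veps_j}
$$
is a monomial divisible by $\pi$. We put
$$\ell_j=\veps_j\log|\xi_j|=\lambda_j\big(b_j(t-a_j)-y\big).$$
With $N=\veps_{j-1}/\veps_j=2^{14}$, define polynomials $F_j$ and
plurisubharmonic functions $v_j$ by
$$
F_{-1}=F_0=1,\qquad F_j=F_{j-1}^N-\xi_jF_{j-2}^{N^2},\qquad
v_j=\veps_j\log|F_j|.
$$
Note that $F_j=1$ on $\{\pi=0\}$. The inequalities $\log2<1$ and
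$1-e^{-1}>e^{-1}$ give, for $j\ge1$,
\begin{align}
        v_j&\le\max\,\{v_{j-1},v_{j-2}+\ell_j\}+\veps_j,\label{up}\\
        v_j&\ge\max\,\{v_{j-1},v_{j-2}+\ell_j\}-\veps_j
        \quad\text{if }|v_{j-1}-(v_{j-2}+\ell_j)|\ge\veps_j.\label{down}
\end{align}

\begin{lemma}\label{l_quiet}
        Let $z\in\bar B$ and $j\ge0$. If $\ell_i(z)\le-\eta_i$ for
        $1\le i\le j$, then
        $$
        |v_i(z)-v_{i-1}(z)|\le\veps_i\quad\text{and}\quad|v_i(z)|\le1/2,
        \qquad0\le i\le j.
        $$
        The assumption is satisfied if $t(z)\le b_{j+2}$.
\end{lemma}

\begin{proof}
        The case $i=0$ is trivial. If the first inequality holds for $i-1$,
        then
        $v_{i-2}+\ell_i\le v_{i-1}+\veps_{i-1}-\eta_i\le v_{i-1}-\veps_i$ at
        $z$, and (\ref{up}) and (\ref{down}) show that it holds for $i$. The
        second inequality follows by summation. If $t\le b_{j+2}$ and
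        $1\le i\le j$, then $t\le a_i/2$ by (\ref{par2}). As $y\ge0$, this
        gives $\ell_i\le-\eta_i$.
\end{proof}

\begin{lemma}\label{l_limit}
        The functions $\max\,\{v_j,v_{j-1},-2\}$ converge pointwise on $\bar B$
        to an upper semicontinuous function $V$, which is plurisubharmonic on
        $B$, and $v_j\le1$ on $\bar B$ for all $j$. Moreover, there is a
        function $\psi\in PSH(B)\cap C(\bar B)$ such that $V+\psi\le0$,
        $\psi\le1/2$ on $\Lambda$, and
        $$
        \lim_{\Gamma_{\gamma,C}(\zeta)\ni z\to\zeta}(V(z)+\psi(z))=0,
        \qquad\zeta\in\Lambda,\ 1\le\gamma<2,\ C>1.
        $$
\end{lemma}

\begin{proof}
        If $\ell_j>0$ at a point of $\bar B$, then $\log\cosh t<b_jt$ there by
        (\ref{y_ineq}), so $0<t<3b_j$. Hence
        $\ell_j\le3\lambda_jb_j^2=3/q_j$ on $\bar B$. By (\ref{up}), the
        continuous functions
        $$V_j=\max\,\{v_j,v_{j-1},-2\}+\sum_{k>j}(\veps_k+3/q_k)$$
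        decrease on $\bar B$. Since $V_0<1$, the first statement follows.

        The compact set
        $Q=\{z\in\bar B:\ell_i(z)\le-\eta_i\text{ for all }i\}$ contains
        $\Lambda$. By Lemma \ref{l_quiet}, the functions $v_j$ converge
        uniformly on $Q$. So $V|_Q$ is continuous and $|V|\le1/2$ on $Q$. Let
        $\phi_0\in C(\partial B)$ extend $V|_\Lambda$. The function
        $(V-\phi_0)^+$ is bounded and upper semicontinuous on $\partial B$, and
        it vanishes on $\Lambda$. It therefore has a continuous majorant
        $\phi_1$ that vanishes on $\Lambda$. Choose
        $\psi\in PSH(B)\cap C(\bar B)$ with $\psi=-\phi_0-\phi_1$ on
        $\partial B$. Then $V+\psi=0$ on $\Lambda$, and $V+\psi\le0$ on
        $\bar B$ by the maximum principle.

        It remains to show that $Q$ contains all points
        $z\in\Gamma_{\gamma,C}(\zeta)$ close to $\zeta\in\Lambda$. For such $z$
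        we have $|t|=O(|z-\zeta|)$, so $|t|^\gamma\le C'y$ by (\ref{y_ineq}).
        If $z\notin Q$, then $y<b_i(t-a_i/2)$ for some $i$. Thus $t>a_i/2$ and
        $$(a_i/2)^{\gamma-1}\le t^{\gamma-1}\le C'b_i.$$
        Now $a_i=b_iq_i^{-6}$, $\gamma<2$, and $b_i$ tends to zero faster than
        any power of $1/q_i$. So the last inequality is possible for only
        finitely many $i$. Then $t>a_i/2$ is bounded away from zero, and $z$ is
        not close to $\zeta$.
\end{proof}

Let $r_j=2+\sum_{k>j}\veps_k$, and define for $j\ge1$
$$T_j=\{z\in\bar B\cap Z:v_j(z)\le-r_j,\ c_j\le t(z)\le2c_j\}.$$
These sets are compact, since $v_j=0$ on $\{\pi=0\}$.

\begin{lemma}\label{l_sets}
        Each $T_j$ lies in $B$, and the sets $T_j$ accumulate only at
        $\Lambda$. On $T_j$ we have $v_k\le-r_k$ for all $k\ge j$, and hence
        $V=-2$. The set $T_1$ is not pluripolar.
\end{lemma}

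\begin{proof}
        On $T_j$ we have $t<b_{j+1}$, so Lemma \ref{l_quiet} gives
        $|v_{j-1}-v_{j-2}|\le\veps_{j-1}$ and $|v_{j-1}|\le1/2$. If
        $|\ell_j|\ge\eta_j$ at some point of $T_j$, then (\ref{par1}) and
        (\ref{down}) would give $v_j\ge v_{j-1}-\veps_j>-1$ there. Hence
        $|\ell_j|<\eta_j$, that is, $|y-b_j(t-a_j)|<b_ja_j/2$. Since $t>4a_j$,
        we get
        $$b_jt/2\le y\le b_jt\quad\text{on }T_j.$$
        As $t<b_j$, this shows that $y>t^2/2\ge\log\cosh t$, so $T_j\subset B$.
        It also shows that $\max_{T_j}y\to0$. Furthermore, for $k>j$ we have on
        $T_j$
        $$
        \ell_k\le\lambda_k(b_k-b_j/2)\,t\le-\lambda_{j+1}b_jc_j/4
        =-q_j^2/8\le-128.
        $$
        By (\ref{up}) and the bound $v_{k-2}\le1$, it follows that
        $v_k\le\max\,\{v_{k-1},-127\}+\veps_k$ on $T_j$. So $v_k\le-r_k$ by
        induction.

        Finally, choose a point of $Z$ with $t=3c_1/2$ and $y=b_1(t-a_1)$. It
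        lies in $B$, because $y>t^2/2$, and $|\xi_1|=1$ there. After rotating
        its first coordinate we may assume that $F_1=1-\xi_1$ vanishes there.
        Hence $T_1$ contains a nonempty relatively open subset of $Z$. Since
        $Z$ is the product of $\mathbb C^2$ and $n-2$ circles, such a set is
        not pluripolar.
\end{proof}

\begin{lemma}\label{l_step}
        If $G\in PSH^-(B)$ and $j\ge1$, then
        $$\sup_{T_j}G\le\max\,\Big\{-1,\,\sup_{T_{j+1}}G\Big\}+\frac2{q_j}.$$
\end{lemma}

\begin{proof}
        Fix $z\in T_j$, and consider the algebraic curve
        $$
        Y=\{w\in\mathbb C^n:F_{j+1}(w)=F_{j+1}(z),\ w_k=z_k
        \text{ for }3\le k\le n\}.
        $$
        By Lemma \ref{l_sets} we have $v_{j+1}\le-r_{j+1}$ on $Y$. In
        particular $Y$ does not meet $\{\pi=0\}$, so
        $$X=\{w\in Y\cap\bar B:2c_{j+1}\le t(w)\le b_{j+1}\}$$
        is a compact subset of $Z$. It contains $z$, by (\ref{par2}).

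        We claim that $X\subset B$. Suppose that $w\in X\cap\partial B$. At $w$
        we have $y\le t^2/2\le b_{j+1}t/2$ and $a_{j+1}\le t/4$, so
        $\ell_{j+1}\ge\lambda_{j+1}b_{j+1}t/4$. We also have
        $\ell_j^+\le\lambda_jb_jt\le\lambda_{j+1}b_{j+1}t/8$. Therefore
        $$\ell_{j+1}-\ell_j^+\ge\lambda_{j+1}b_{j+1}t/8\ge\eta_{j+1}.$$
        Since $t\le b_{j+1}$, Lemma \ref{l_quiet} applies with the index $j-1$.
        Together with (\ref{up}) and (\ref{par1}) it gives, at $w$,
        $$
        v_j\le v_{j-1}+\ell_j^++\veps_{j-1}+\veps_j
        \le v_{j-1}+\ell_{j+1}-\veps_{j+1}.
        $$
        Now (\ref{down}) yields
        $v_{j+1}\ge v_{j-1}+\ell_{j+1}-\veps_{j+1}>-1$. This contradiction
        proves the claim.

        It follows that $t=2c_{j+1}$ or $t=b_{j+1}$ at each boundary point of
        $X$ in $Y$. Points of the first kind belong to $T_{j+1}$. The function
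        $G-t/b_{j+1}$ is plurisubharmonic near $X$, and it is at most $-1$ at
        points of the second kind. By the maximum principle on the curve $Y$,
        $$
        G(z)-\frac{t(z)}{b_{j+1}}\le\max\,\Big\{-1,\,\sup_{T_{j+1}}G\Big\}.
        $$
        Since $t(z)/b_{j+1}\le2c_j/b_{j+1}=2/q_j$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_counter}]
        By Lemma \ref{l_sets}, the set $T=\Lambda\cup\bigcup_jT_j$ is compact
        and meets $\partial B$ exactly in $\Lambda$. With $h_T$ as in
        (\ref{h_def}), and $V$ and $\psi$ as in Lemma \ref{l_limit}, put
        $$g=\max\,\{V+\psi,\,h_T\},\qquad H=\tilde g.$$
        Then $-1\le g\le H\le0$ and $(dd^cH)^n=0$. At points of
        $\partial B\setminus\Lambda$ the function $h_T$ tends to zero. At
        points of $\Lambda$ the function $V+\psi$ tends to zero in each region
        $\Gamma_{\gamma,C}(\zeta)$ with $\gamma<2$. So $H$ has the stated
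        limits.

        For large $j$ we have $\psi\le1$ on $T_j$, and so $g=-1$ on $T_j$. Fix
        $k$. If $j$ is large enough, then $g^k=g=-1$ on $T_j$. Repeated use of
        Lemma \ref{l_step} gives
        $$\sup_{T_1}g^k\le-1+\sum_{j\ge1}\frac2{q_j}=-\frac78.$$
        Since $g^k\nearrow H$ outside a pluripolar set and $T_1$ is not
        pluripolar, we have $H\le-7/8$ at some point of $T_1$.
\end{proof}

The same phenomenon occurs for every Dirichlet problem in the ball that has a
continuous solution.

\begin{corollary}\label{cor_many}
        Let $U\in PSH(B)\cap C(\bar B)$. There are pairwise distinct functions
        $u_s\in PSH(B)\cap L^\infty(B)$, $s>0$, such that
        $(dd^cu_s)^n=(dd^cU)^n$ and
        $$\lim_{\Gamma_{\gamma,C}(\zeta)\ni z\to\zeta}u_s(z)=U(\zeta)$$
        for every $\zeta\in\partial B$, every $\gamma\in[1,2)$ and every $C>1$.
\end{corollary}

\begin{proof}
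        We may assume that $U\le0$. Let $H$ be as in Theorem \ref{th_counter},
        and put $w_s=U+sH$. Then $(dd^cw_s)^n\ge(dd^cU)^n$. By Theorem
        \ref{th_dir} there is a function $u_s\ge w_s$ with
        $(dd^cu_s)^n=(dd^cU)^n$ and $\tilde u_s=\tilde w_s$. Since
        $\tilde w_s\le\tilde U$, Theorem \ref{th_comp} gives $u_s\le U$. The
        limits now follow from $U+sH\le u_s\le U$. By Corollary \ref{cor_repr}
        there is a sweep $\sigma$ with $\beta_\sigma(H)<0$. The numbers
        $\beta_\sigma(u_s)=\beta_\sigma(U)+s\beta_\sigma(H)$ are then pairwise
        distinct.
\end{proof}

\begin{remark}
        In Section 6 of \cite{CK}, the search for further boundary measures is
        motivated by the wish to define boundary values with respect to them.
        If such values are understood as radial or nontangential limits, then
        the function $H$ has boundary values zero with respect to
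        \textit{every} measure on $\partial B$, although $H\notin\calN(B)$. So
        no family of boundary measures can characterize $\calN(B)$ in that way,
        whereas the sweeps do so on every bounded hyperconvex domain, by Remark
        \ref{rem_N}.
\end{remark}


\begin{thebibliography}{99}

\bibitem{ACCP}
P. {\AA}hag, U. Cegrell, R. Czy\.z and H. H. Pham,
\textit{Monge-Amp\`ere measures on pluripolar sets},
J. Math. Pures Appl. \textbf{92} (2009), 613--627.

\bibitem{ACLR}
P. {\AA}hag, R. Czy\.z, C. H. Lu and A. Rashkovskii,
\textit{Geodesic connectivity and rooftop envelopes in the Cegrell classes},
Math. Ann. \textbf{391} (2025).

\bibitem{Alek}
A. B. Aleksandrov,
\textit{The existence of inner functions in the ball},
Math. USSR Sbornik \textbf{46} (1983), 143--159.

\bibitem{BLSZ}
P. Badiane, C. H. Lu, S. Sambou and A. Zeriahi,
\textit{Complex Monge-Amp\`ere equations with boundary values: a variational
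approach}, arXiv:2610.13478.

\bibitem{BT82}
E. Bedford and B. A. Taylor,
\textit{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Ben}
B. Bengtson,
\textit{An ordering of measures induced by plurisubharmonic functions},
Ann. Polon. Math. \textbf{119} (2017).

\bibitem{Blo}
Z. B{\l}ocki,
\textit{The domain of definition of the complex Monge-Amp\`ere operator},
Amer. J. Math. \textbf{128} (2006), 519--530.

\bibitem{Ceg04}
U. Cegrell,
\textit{The general definition of the complex Monge-Amp\`ere operator},
Ann. Inst. Fourier (Grenoble) \textbf{54} (2004), 159--179.

\bibitem{Ceg08}
U. Cegrell,
\textit{A general Dirichlet problem for the complex Monge-Amp\`ere operator},
Ann. Polon. Math. \textbf{94} (2008), 131--147.

\bibitem{CK}
U. Cegrell and B. Kemppe,
\textit{Monge-Amp\`ere boundary measures}, arXiv:0805.1621.

\bibitem{Dem}
J.-P. Demailly,
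\textit{Mesures de Monge-Amp\`ere et mesures pluriharmoniques},
Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DP}
T. D. Do and H. H. Pham,
\textit{Comparison principles for Monge-Amp\`ere measures on pluripolar sets},
arXiv:2604.19347.

\bibitem{Duj}
R. Dujardin,
\textit{Wermer examples and currents},
Geom. Funct. Anal. \textbf{20} (2010), 398--415.

\bibitem{Edw}
D. A. Edwards,
\textit{Choquet boundary theory for certain spaces of lower semicontinuous
functions}, in: Function Algebras (Tulane Univ., 1965), Scott-Foresman, Chicago,
1966, 300--309.

\bibitem{Gav}
B. Gaveau,
\textit{M\'ethodes de contr\^ole optimal en analyse complexe. I. R\'esolution
d'\'equations de Monge-Amp\`ere},
J. Funct. Anal. \textbf{25} (1977), 391--411.

\bibitem{GZ}
V. Guedj and A. Zeriahi,
\textit{Degenerate Complex Monge-Amp\`ere Equations},
EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

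\bibitem{KH}
V. K. Nguyen and H. H. Pham,
\textit{A comparison principle for the complex Monge-Amp\`ere operator in
Cegrell's classes and applications},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5539--5554.

\bibitem{Nil}
M. Nilsson,
\textit{Plurisubharmonic functions with discontinuous boundary behavior},
arXiv:2210.00768.

\bibitem{Ras}
A. Rashkovskii,
\textit{Rooftop envelopes and residual plurisubharmonic functions},
Ann. Polon. Math. \textbf{128} (2022), 159--191.

\bibitem{Stein}
E. M. Stein,
\textit{Boundary Behavior of Holomorphic Functions of Several Complex
Variables}, Princeton University Press, 1972.

\bibitem{Wer}
J. Wermer,
\textit{Polynomially convex hulls and analyticity},
Ark. Mat. \textbf{20} (1982), 129--135.

\end{thebibliography}

\end{document}
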